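# Occupation time tails of the symmetric exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute in closed form the large deviation rate function, at speed $\sqrt t$, for the fraction of time that a site is occupied in the stationary symmetric simple exclusion process on $\mathbb Z$. The result holds at every density and covers both tails. We also prove the exact constant in the stretched exponential decay of the probability that a site stays empty. The proof rests on a Fredholm determinant formula for the process on a half-line.

## 1 Introduction

The symmetric simple exclusion process (SSEP) on $\mathbb Z$ is the Markov process $\eta_s\in\{0,1\}^{\mathbb Z}$ in which the contents of each pair of neighbouring sites are exchanged at rate one. We write $\mathbb P_\rho$ for its law started from the Bernoulli product measure of density $\rho\in(0,1)$, which is reversible. This paper concerns the *occupation time*
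$$\mathcal T_t:=\frac1t\int_0^t\eta_s(0)\,ds .$$

Kipnis [Kip87] proved that $\mathcal T_t-\rho$ has Gaussian fluctuations of order $t^{-1/4}$. Arratia [Arr85] showed that $-\log\mathbb P_\rho(\mathcal T_t=0)$ has order $\sqrt t$, with constants that do not match. Landim [Lan92] then established a large deviation principle for $\mathcal T_t$ at speed $\sqrt t$. His rate function is an infimum over space-time density profiles. In two dimensions the rate function is explicit [CLL04]. In one dimension, to our knowledge, it has not been computed.

There are non-rigorous results from macroscopic fluctuation theory. The occupation time was studied in limiting regimes in [SM24], and the event $\mathcal T_t=0$ in [MVK14]. The exact decay constant of that event was predicted in [GMMSB24], together with the current statistics of the SSEP on a half-line; see also [SSJS24]. We know of no prediction for the full rate function.

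Our answer involves one family of functions. For $c\in(0,\infty]$ and $\omega>-1$, put $\Omega:=4\omega(1+\omega)$ and
$$\psi_c(\omega):=\frac1{4\pi}\int_0^1\!\!\int_{\mathbb R}\log\Big(1+\frac{\Omega\,e^{-up^2}}{1+p^2/c^2}\Big)dp\,du\;-\;\mathbf 1_{\omega<-\frac12}\int_0^1\kappa_u\,du. \tag{1.1}$$
When $\omega<-\frac12$, the number $\kappa_u$ is the unique root in $(0,c)$ of
$$\kappa^2/c^2-\Omega\, e^{u\kappa^2}=1. \tag{1.2}$$
Despite the indicator, $\psi_c$ is real analytic on $(-1,\infty)$ (Lemma 6.2).

**Theorem 1.1.** *For every $\rho\in(0,1)$ and $\lambda\neq0$,*
$$\Lambda(\lambda):=\lim_{t\to\infty}\frac1{\sqrt t}\log\mathbb E_\rho\big[e^{\lambda\sqrt t\,\mathcal T_t}\big]=\begin{cases}2\psi_{|\lambda|/2}(-\rho),&\lambda<0,\\[2pt] \lambda+2\psi_{\lambda/2}(\rho-1),&\lambda>0.\end{cases} \tag{1.3}$$
*The function $\Lambda$, with $\Lambda(0)=0$, is differentiable. Hence the rate function of $\mathcal T_t$ at speed $\sqrt t$ is $I(y)=\sup_\lambda\{\lambda y-\Lambda(\lambda)\}$.*

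At density one half the formula reads
$$\Lambda(\lambda)=\frac\lambda2+\frac1{2\pi}\int_0^1\!\!\int_{\mathbb R}\log\Big(1+\lambda^2\,\frac{1-e^{-up^2}}{4p^2}\Big)dp\,du .$$

The second result identifies the far end of the lower tail. Let $\mathrm{Li}_{3/2}(x)=\sum_{m\ge1}x^m/m^{3/2}$.

**Theorem 1.2.** *With $\chi:=\rho(1-\rho)$,*
$$-\lim_{t\to\infty}\frac1{\sqrt t}\log\mathbb P_\rho\big(\eta_s(0)=0\text{ for all }s\le t\big)=I(0)=\frac{\mathrm{Li}_{3/2}(4\chi)}{\sqrt\pi}+4\cdot\mathbf 1_{\rho>\frac12}\sqrt{\log\frac1{4\chi}} .$$

Both theorems are proved in Section 3. The strategy comes from the work of Corwin and Ghosal [CG20] on the lower tail of the KPZ equation. They trade a tail for a Laplace transform, use an exact identity [BG16] to express that transform through a determinantal point process, and estimate it there. We know no such identity for $\mathcal T_t$ itself, but there is one on the half-line. The argument has three steps.

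**Step 1.** On the half-line, the Laplace transform of the boundary occupation time is the generating function of a count $N_t$. We express a generating function of $N_t$ as the square root of a Fredholm determinant (Theorem 1.3). To leading order this determinant is a multiplicative functional of a deformed Bessel point process.

**Step 2.** We evaluate the determinant at small density. The generating function has only real zeros, so the result extends to every density (Theorem 1.4).

**Step 3.** We show that cutting $\mathbb Z$ into two half-lines does not change the leading order (Proposition 1.5). The two logarithmic generating functions solve the same Hamilton–Jacobi equation up to a small error, and we compare them along a characteristic.

The next three subsections state these ingredients.

### 1.1 Laplace transform formula

Consider the SSEP on $\mathbb Z$, on $\mathbb N=\{1,2,\dots\}$, or on a finite interval. In the stirring construction each site initially carries a label, and labels are exchanged across each bond at rate one. Fix finitely many rates $r_x\ge0$. At rate $r_x$, *mark* the label currently at $x$. Let $N_t$ be the number of marked labels at time $t$.

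Given $\eta_0$ and the stirring, $\exp(-\int_0^t\sum_xr_x\eta_s(x)ds)$ is the probability that no occupied label is marked. Therefore
$$\mathbb E_\rho\Big[\exp\Big(-\int_0^t\sum_xr_x\eta_s(x)\,ds\Big)\Big]=\mathbb E\big[(1-\rho)^{N_t}\big]. \tag{1.4}$$

By the *half-line model* we mean the graph $\mathbb N$ with $r_1=r$ and all other rates zero. On $L^2(0,t)$ define
$$(af)(u):=\int_u^tre^{-r(v-u)}f(v)\,dv,\qquad \tilde a:=a+\frac r2(1-a),$$
and let $W$ be the operator with kernel $W(u,v):=e^{-u-v}I_0(2\sqrt{uv})$. Writing $(f\otimes g)h=\langle g,h\rangle f$, set
$$M:=a^*W\tilde a-\tfrac12\,(1-e^{-ru})\otimes\big(re^{-ru}\big). \tag{1.5}$$

**Theorem 1.3.** *In the half-line model, keep each marked label independently with probability $\frac12$, and let $N_t'$ be the number kept. For all $r,t>0$ and $w\in\mathbb C$,*
$$\mathbb E\big[w^{\lfloor N'_t/2\rfloor}\big]^2=\det\big(1+(w-1)M\big)_{L^2(0,t)}.$$

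The proof is in Section 5. It starts from a Pfaffian for the six-vertex model on a triangle. Such Pfaffians go back to Kuperberg [Kup02] and were applied to half-line exclusion in [BBCW18]. The one we need is a rational case of formulas in [BFK23, GGMW23], and we include a short proof.

### 1.2 Asymptotics on the half-line

**Theorem 1.4.** *In the half-line model, let $r=r_t$ be bounded, with $r_t\sqrt t\to c\in(0,\infty]$. For every $\omega>-1$,*
$$\lim_{t\to\infty}\frac1{\sqrt t}\log\mathbb E\big[(1+\omega)^{N_t}\big]=\psi_c(\omega).$$

The case $c=\infty$ is the formula predicted in [GMMSB24, SSJS24]. Theorem 1.1 needs all finite $c$. The proof is in Section 6.

### 1.3 Folding the line

**Proposition 1.5.** *Fix $c>0$ and $0<\rho\le\frac1{13}$, and let $r=c/\sqrt t$. There is $C=C(c)$ such that for all large $t$,*
$$\Big|\log\mathbb E^{\mathbb Z}_\rho\big[e^{-r\int_0^t(\eta_s(0)+\eta_s(1))ds}\big]-2\log\mathbb E^{\mathbb N}_\rho\big[e^{-r\int_0^t\eta_s(1)ds}\big]\Big|\le Ct^{15/32}.$$

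The superscripts indicate the graph. A reflection argument of this kind is used heuristically in macroscopic fluctuation theory (see [MVK14]). Our proof, in Section 7, is microscopic and does not use a hydrodynamic large deviation principle.

### Outline

Section 2 explains the link with point processes and gives an application to currents. Section 3 deduces Theorems 1.1 and 1.2 from the results above. Section 4 collects the consequences of real stability. Sections 5, 6 and 7 prove Theorem 1.3, Theorem 1.4 and Proposition 1.5.

## 2 Connections and extensions

### 2.1 A deformed Bessel point process

Let $(\mathcal Hf)(k):=\int_0^tJ_0(2\sqrt{uk})f(u)\,du$. This is an isometry from $L^2(0,t)$ into $L^2(0,\infty)$. Weber's integral
$$\int_0^\infty e^{-k}J_0(2\sqrt{uk})J_0(2\sqrt{vk})\,dk=W(u,v) \tag{2.1}$$
says that $W=\mathcal H^*e^{-k}\mathcal H$. Since $\|a\|\le1$, the operator $\mathcal Haa^*\mathcal H^*$ is the correlation kernel of a determinantal point process $\{k_j\}$ on $(0,\infty)$. Replacing $a$ by $1$ gives the Bessel process. We have
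$$\mathbb E\Big[\prod_j\big(1+\Omega e^{-k_j}\big)\Big]=\det(1+\Omega\,a^*Wa).$$
Section 6 shows that, for small $\omega$, this equals $e^{o(\sqrt t)}\,\mathbb E[(1+\omega)^{N_t}]^2$.

This relation takes the place of the Airy identity in [CG20], and the heuristic given there applies. The Bessel points lie near $(\pi j)^2/4t$, and inserting these positions gives $\exp(2\sqrt t\,\psi_\infty(\omega))$ for $\omega>-\frac12$. The factor $(1+p^2/c^2)^{-1}$ in (1.1) is the Fourier symbol of $aa^*$.

The functional depends on $\omega$ only through $\Omega$, so it cannot distinguish $\rho$ from $1-\rho$. This is why we need analytic continuation, which produces the second term of (1.1).

### 2.2 Current from a reservoir

Start the SSEP on $\mathbb N$ from the Bernoulli measure of density $\rho_1$. At rate $r$, replace the content of site $1$ by an independent Bernoulli$(\rho_0)$ variable. Let $Q_t$ be the net number of particles that have entered by time $t$.

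**Corollary 2.1.** *For $r=r_t$ as in Theorem 1.4, $\rho_0,\rho_1\in[0,1]$ and $\lambda\in\mathbb R$,*
$$\lim_{t\to\infty}\frac1{\sqrt t}\log\mathbb E\big[e^{\lambda Q_t}\big]=\psi_c(\omega),\qquad 1+\omega=\big(1+\rho_0(e^\lambda-1)\big)\big(1+\rho_1(e^{-\lambda}-1)\big).$$
*Thus $Q_t/\sqrt t$ satisfies a large deviation principle at speed $\sqrt t$, with the Legendre transform as rate function.*

*Proof.* By time $t$, exactly $N_t$ initial labels have been replaced by labels from the reservoir. Given the stirring and the replacement times, $Q_t$ is a sum of $N_t$ Bernoulli$(\rho_0)$ variables minus a sum of $N_t$ Bernoulli$(\rho_1)$ variables, all independent. So $\mathbb E[e^{\lambda Q_t}]=\mathbb E[(1+\omega)^{N_t}]$. Apply Theorem 1.4 and the Gärtner–Ellis theorem. ∎

The parameter $\omega$ is the one that appears on the full line in [DG09].

### 2.3 The Gaussian regime and lower order terms

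At $\rho=\frac12$, Theorem 1.1 gives $\Lambda(\lambda)=\lambda/2+\lambda^2/(6\sqrt\pi)+o(\lambda^2)$. This agrees with the classical asymptotics $\mathrm{Var}(\mathcal T_t)\sim4\chi/(3\sqrt{\pi t})$. Our asymptotic results concern the leading exponential order only, and we do not determine prefactors.

## 3 Proof of the main results

### 3.1 Proof of Theorem 1.1

Put $A_t:=t^{-1/2}\int_0^t(\eta_s(0)+\eta_s(1))\,ds$ and fix $c>0$. For $\rho\le\frac1{13}$, Proposition 1.5, (1.4) and Theorem 1.4 give
$$\lim_{t\to\infty}t^{-1/2}\log\mathbb E_\rho[e^{-cA_t}]=2\psi_c(-\rho). \tag{3.1}$$
By (1.4) on $\mathbb Z$, Lemma 4.2 and the analyticity of $\psi_c$, this holds for all $\rho\in(0,1)$. The limit is continuous in $c$ because $0\le A_t\le2\sqrt t$.

We next replace $A_t$ by $B_t:=2\sqrt t\,\mathcal T_t$. As a self-adjoint operator, the generator of the SSEP is bounded above by the generator of the single bond $\{0,1\}$. Adding the potential $\theta(\eta(1)-\eta(0))$ to the latter gives an operator with largest eigenvalue $\sqrt{1+\theta^2}-1\le\theta^2/2$. By the Feynman–Kac formula,
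$$\mathbb E_\rho\big[e^{\theta(A_t-B_t)}\big]\le e^{\theta^2/2}\qquad\text{for all }\theta\in\mathbb R.$$
For $q>1$, Hölder's inequality then yields a constant $C=C(c,q)$ with
$$C^{-1}\,\mathbb E_\rho[e^{-cA_t/q}]^{q}\le\mathbb E_\rho[e^{-cB_t}]\le C\,\mathbb E_\rho[e^{-qcA_t}]^{1/q}.$$
Letting $t\to\infty$ and then $q\downarrow1$ proves (1.3) for $\lambda=-2c$. Exchanging particles and holes proves it for $\lambda>0$.

It remains to check differentiability. Let $\omega\in(-1,0)$, so that $\Omega\in[-1,0)$, and put $f:=e^{-up^2}/(1+p^2/c^2)$. Since $1+\Omega f\ge p^2/(c^2+p^2)$, we have $|\partial_c\log(1+\Omega f)|\le2f/c$. By the implicit function theorem, $\kappa_u$ is smooth in $(u,c)\in[0,1]\times(0,\infty)$. So $\Lambda$ is differentiable away from $0$.

Now substitute $p=cy$ in (1.1) and let $c\downarrow0$. With $z:=1+2\omega$, dominated convergence gives
$$\frac{\psi_c(\omega)}c\to\frac1{4\pi}\int_{\mathbb R}\log\frac{y^2+z^2}{y^2+1}\,dy-|z|\mathbf 1_{z<0}=\frac{z-1}2=\omega .$$
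Both one-sided derivatives of $\Lambda$ at $0$ therefore equal $\rho$. The Gärtner–Ellis theorem gives the large deviation principle with rate function $I$. ∎

### 3.2 Proof of Theorem 1.2

Suppose the origin is initially empty. Until it is first occupied, the two sides evolve as independent half-line processes. The origin becomes occupied at rate $\eta_s(-1)+\eta_s(1)$. The probability in the theorem therefore equals
$$(1-\rho)\,\mathbb E^{\mathbb N}_\rho\big[e^{-\int_0^t\eta_s(1)ds}\big]^2 .$$
By (1.4) and Theorem 1.4 with $r=1$, its decay constant is $-2\psi_\infty(-\rho)$. For $c=\infty$ we have $\kappa_u=\sqrt{-\log(-\Omega)/u}$, and expanding the logarithm in (1.1) gives
$$\psi_\infty(\omega)=-\frac{\mathrm{Li}_{3/2}(-\Omega)}{2\sqrt\pi}-2\cdot\mathbf 1_{\omega<-\frac12}\sqrt{-\log(-\Omega)},\qquad -1<\omega<0. \tag{3.2}$$
At $\omega=-\rho$ we have $-\Omega=4\chi$. Finally, $\Lambda$ is increasing, so $I(0)=-\Lambda(-\infty)$. By monotone convergence in (1.1), this equals $-2\psi_\infty(-\rho)$. ∎

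## 4 Real stability

A real polynomial is *stable* if it does not vanish when all its variables lie in the open upper half-plane. We use two facts from [BBL09, §4] about a stable polynomial $g$ of degree at most one in each variable.

* If $\tau$ transposes two variables and $\theta\in[0,1]$, then $\theta g+(1-\theta)g\circ\tau$ is stable.
* At all real points, $g\,\partial_x\partial_yg\le\partial_xg\,\partial_yg$.

Real stability was applied to currents in the SSEP by Liggett [Lig09].

Consider the SSEP on a finite graph with $n$ sites. Put $V(\eta):=\sum_xr_x\eta(x)$ and
$$g_s(\zeta):=\mathbb E_\rho\Big[e^{-\int_0^sV(\eta_{s'})ds'}\prod_x\zeta_x^{\eta_s(x)}\Big]. \tag{4.1}$$

**Lemma 4.1.** *The polynomial $g_s$ is stable. For $\zeta\in(0,\infty)^n$,*
$$\partial_x\partial_y\log g_s\le0,\qquad 0\le\partial_x\log g_s\le\rho/(1-\rho).$$

*Proof.* The product $g_0$ is stable. The semigroup of one bond acts as in the first fact above, and the potential rescales variables by positive numbers. Trotter's formula and Hurwitz's theorem show that $g_s$ is stable.

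The second fact gives $\partial_x\partial_y\log g_s\le0$ for $x\ne y$, and the case $x=y$ is immediate. So $\partial_x\log g_s$ is largest at $\zeta=0$. There $g_s(0)=(1-\rho)^n$, while $\partial_xg_s(0)\le\rho(1-\rho)^{n-1}$ by stationarity. ∎

**Lemma 4.2.** *Consider the graph $\mathbb N$ or $\mathbb Z$, with rates that are supported in $\{0,1\}$ and may depend on $t$. Suppose that*
$$F_t(\omega):=t^{-1/2}\log\mathbb E\big[(1+\omega)^{N_t}\big]$$
*converges as $t\to\infty$ for all $\omega$ in some open subinterval of $(-1,\infty)$. Then it converges on all of $(-1,\infty)$, and the limit is real analytic.*

*Proof.* First take a finite interval with $n$ sites and $\rho=\frac12$. The argument for (1.4) gives
$$g_t(\xi,\dots,\xi)=\Big(\frac{1+\xi}2\Big)^n\mathbb E\big[(1+\xi)^{-N_t}\big].$$
By Lemma 4.1, the polynomial $\mathbb E[w^{N_t}]$ has only real zeros. Its coefficients are nonnegative, so
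$$\mathbb E[(1+\omega)^{N_t}]=\prod_j(1+\pi_j\omega),\qquad\pi_j\in[0,1],\quad\sum_j\pi_j=\mathbb EN_t .$$
Each label performs a simple random walk, reflected at the endpoints, and a marked label must visit $\{0,1\}$. Hence $\mathbb EN_t\le C\sqrt t$ for $t\ge1$.

It follows that $F_t$ extends analytically to $\mathbb C\setminus(-\infty,-1]$. It is locally bounded there, uniformly in $t\geq1$ and in the interval. As the interval grows, $N_t$ converges almost surely and is dominated by a Poisson variable, so these properties pass to the infinite graph. Vitali's theorem completes the proof. ∎

## 5 Proof of Theorem 1.3

Throughout this section $z:=1+2\omega$, so that $\Omega=z^2-1$.

### 5.1 An inhomogeneous model

Fix small $x_1,\dots,x_n>0$ and put $\alpha(x):=rx/(1+rx)$. Take $n$ registers, each initially holding $0$. For $j=1,\dots,n$ in turn, do the following.

1. For $i=1,\dots,j-1$ in turn, exchange the contents of registers $i$ and $j$ with probability $1/(1+x_i+x_j)$.
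2. Set register $j$ to $1$ with probability $2\alpha(x_j)$.

Let $N$ be the final number of ones and let $Z_n(x_1,\dots,x_n):=\mathbb E[(1+\omega)^N]$, a rational function. Writing $\alpha_i=\alpha(x_i)$, one computes
$$Z_1(x_1)=1+(z-1)\alpha_1,\qquad Z_2(x_1,x_2)=Z_1(x_1)Z_1(x_2)-\frac{\Omega\,\alpha_1\alpha_2}{1+x_1+x_2}. \tag{5.1}$$

**Lemma 5.1.** *The functions $Z_n$ have the following properties, which together with $Z_0=1$ determine them.*

(a) *$Z_n$ is symmetric.*

(b) *$(1+rx_1)\prod_{j\ge2}(1+x_1+x_j)\,Z_n$ is a polynomial of degree at most $n$ in $x_1$.*

(c) *$Z_n(0,x')=Z_{n-1}(x')$, $\;Z_n(\infty,x')=zZ_{n-1}(x')$, and $Z_n(x,-x,x'')=Z_{n-2}(x'')$.*

*Proof.* Let $\Pi_{ij}$ exchange registers $i$ and $j$. Let $E_j$ set register $j$ to $1$, and put $G_j:=2E_j-1$, so that $G_j^2=1$. The two kinds of move act on distributions by
$$R_{ij}=R_{ij}(x_i+x_j),\quad R_{ij}(u):=\frac{u+\Pi_{ij}}{u+1},\qquad K_j=K_j(x_j),\quad K_j(x):=\frac{1+rxG_j}{1+rx}.$$
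The whole procedure is $U=T_n\cdots T_1$, where $T_j=K_jR_{j-1,j}\cdots R_{1,j}$. Property (b) is now clear.

For (a), put $S:=R_{j,j+1}(x_j-x_{j+1})$. Direct expansion verifies the Yang–Baxter and reflection equations
$$R_{i,j+1}R_{i,j}\,S=S\,R_{i,j}R_{i,j+1}\quad(i\ne j,j+1),\qquad K_{j+1}R_{j,j+1}K_j\,S=S\,K_jR_{j,j+1}K_{j+1}.$$
Commuting factors that act on different registers, we can write
$$T_{j+1}T_j=K_{j+1}R_{j,j+1}K_j\,(R_{j-1,j+1}R_{j-1,j})\cdots(R_{1,j+1}R_{1,j}).$$
Hence $US=SU'$, where $U'$ is $U$ with registers $j$ and $j+1$ interchanged along with their parameters. The operator $S$ fixes the initial state and preserves the number of ones. This gives (a).

For (c), note that every later register meets register $1$ first and register $2$ second. If $x_1=0$, then $K_1=1$, so register $1$ stays empty and may be deleted. If $x_1=-x_2=x$, then
$$T_2T_1=K_2(-x)\Pi_{12}K_1(x)=\Pi_{12}K_1(-x)K_1(x)=\Pi_{12},$$
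so registers $1$ and $2$ stay empty. If $x_1\to\infty$, then $R_{1j}\to1$ and $K_1\to G_1$, which produces the factor $2(1+\omega)-1=z$.

Properties (a) and (c) prescribe $Z_n$ at the $n+1$ points $x_1=0,\infty,-x_2,\dots,-x_n$. With (b), this gives uniqueness by induction. ∎

**Proposition 5.2.** *Let $A^0_{ij}:=\frac{x_i-x_j}{x_i+x_j}$ and $A_{ij}:=A^0_{ij}Z_2(x_i,x_j)$. For even $n$, we have $Z_n=\mathrm{Pf}A/\mathrm{Pf}A^0$.*

*Proof.* Call the ratio $Y_n$. For odd $n$ define $Y_n(x):=Y_{n+1}(x,0)$. We check the properties in Lemma 5.1, starting with even $n$.

Symmetry is clear. Schur's identity says that $\mathrm{Pf}A^0=\prod_{i<j}A^0_{ij}$. So $Y_n$ has no poles at $x_i=\pm x_j$. It is bounded as $x_1\to\infty$, and each term of $\mathrm{Pf}A$ contains one entry from the first row. This gives (b).

By (5.1),
$$Z_2(x,-x)=1,\qquad Z_2(0,x)=Z_1(x),\qquad Z_2(\infty,x)=zZ_1(x).$$
Comparing the residues of the two Pfaffians at $x_2=-x_1$ gives $Y_n(x,-x,x'')=Y_{n-2}(x'')$. Comparing first rows gives $Y_n(\infty,x')=zY_n(0,x')$. Thus (c) holds for even $n$.

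For odd $n$, set the last variable of $Y_{n+1}$ to zero in these identities and use $Y_{n+1}(0,x',0)=Y_{n-1}(x')$. Property (b) persists because $Z_2(x_1,0)=Z_1(x_1)$ has no pole coming from $1+x_1+0$. ∎

### 5.2 From the Pfaffian to a determinant

Let $n$ be even and the $x_i$ distinct. From (5.1),
$$A_{ij}=A^0_{ij}+(z-1)(\alpha_i-\alpha_j)+\Omega B_{ij},\qquad B_{ij}:=\alpha_i\alpha_j\frac{x_i-x_j}{1+x_i+x_j}.$$
The middle matrix has rank two, so the Pfaffian is affine in its coefficient. Thus
$$Z_n=P_0(\Omega)+(z-1)P_1(\Omega),\qquad P_0(\Omega)=\mathrm{Pf}(A^0+\Omega B)/\mathrm{Pf}A^0,$$
for some polynomial $P_1$.

Let $N'$ be a Binomial$(N,\frac12)$ variable, so that $Z_n=\mathbb E[z^{N'}]$. Eliminating $P_1$ between the values $z$ and $-z$ gives
$$P_0(\Omega)=\mathbb E\Big[\frac{(z+1)z^{N'}+(z-1)(-z)^{N'}}{2z}\Big]=\mathbb E\big[(1+\Omega)^{\lfloor N'/2\rfloor}\big]. \tag{5.2}$$

Now let $\mathcal K\subset L^2((0,\infty),dk)$ be the span of the functions $e^{-x_ik}$. On $\mathcal K$ define:

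* $D:=-d/dk$;
* $W_n$, the compression of multiplication by $e^{-k}$;
* $a_n:=\alpha(D)$ and $b_n:=a_nD^{-1}=r(1-a_n)$;
* the vector $e$ with $\langle e,f\rangle=f(0)$.

Pairing with exponentials shows that
$$D+D^*=e\otimes e,\qquad W_nD+D^*W_n+W_n=e\otimes e .$$
It also shows that $-A^0$ and $-B$ are the matrices of the bilinear forms of $D-D^*$ and $a_n^*(W_nD-D^*W_n)a_n$.

Adding a symmetric rank one matrix to a skew-symmetric matrix of even size does not change its determinant. We may therefore add $e\otimes e$ in both the numerator and the denominator of $P_0^2$. This gives
$$P_0(\Omega)^2=\frac{\det\big(2D+\Omega\,a_n^*(W_n(2D+1)-e\otimes e)a_n\big)}{\det(2D)}=\det(1+\Omega M_n), \tag{5.3}$$
where
$$M_n:=a_n^*W_n\big(a_n+\tfrac12b_n\big)-\tfrac12\,a_n^*e\otimes b_n^*e .$$

### 5.3 Continuous time

Put $h:=t/n$ and let all $x_i\to h/2$. Then $\mathcal K$ converges to the space with orthonormal basis
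$$\ell_j(k)=\sqrt h\,e^{-hk/2}L_j(hk),\qquad 0\le j<n,$$
where $L_j$ is the Laguerre polynomial. Identities (5.2) and (5.3) persist by continuity. We now let $n\to\infty$ on each side.

For the probabilistic side, place register $i$ at site $j+1-i$ after step $j$. Step $j$ then sweeps from right to left, exchanging the contents across each bond with probability $h/(1+h)$. It ends by marking site $1$ with probability $rh/(1+rh/2)$. These Bernoulli clocks converge to the Poisson clocks of the half-line model, and the range of the marked labels is tight. Hence $N$ converges in law to $N_t$. Since $N$ is dominated by a Binomial$(n,rh)$ variable, the right side of (5.2) converges to $\mathbb E[(1+\Omega)^{\lfloor N_t'/2\rfloor}]$.

For the determinant, identify $\ell_j$ with $h^{-1/2}\mathbf 1_{[jh,(j+1)h)}\in L^2(0,t)$. We have
$$\ell_j(0)=\sqrt h,\qquad D\ell_j=\frac h2\ell_j+h\sum_{i<j}\ell_i .$$
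So $e$ becomes the constant function $1$, and $D$ becomes the compression of $f\mapsto\int_u^tf$. It follows that $a_n\to a$ in operator norm. Also $a_n^*e\to1-e^{-ru}$ and $b_n^*e\to re^{-ru}$ in $L^2(0,t)$.

On the cell $(i,j)$, the kernel of $W_n$ equals $\int_0^\infty e^{-(1+h)k}L_i(hk)L_j(hk)\,dk$. Recall that $|e^{-y/2}L_j(y)|\le1$, and that $L_j(hk)\to J_0(2\sqrt{uk})$ when $jh\to u$. By (2.1), the kernel converges boundedly to $W(u,v)$, on the diagonal as well. Thus the positive operators $W_n$ converge to $W$ in Hilbert–Schmidt norm, and their traces converge. They therefore converge in trace norm [Sim05, Chapter 2].

Hence $M_n\to M$ in trace norm. Taking $w=1+\Omega$ in (5.2) and (5.3) proves Theorem 1.3. ∎

## 6 Proof of Theorem 1.4

Let $f_u(p):=e^{-up^2}/(1+p^2/c^2)$, and let $\bar r$ be an upper bound for $r_t$.

**Lemma 6.1.** *For all $m\ge1$ and $t\ge1$ we have $|\mathrm{tr}\,M^m|\le C(2+\bar r)^m\sqrt t$. For each fixed $m$,*
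$$\lim_{t\to\infty}t^{-1/2}\,\mathrm{tr}\,M^m=\tau_m:=\frac1{2\pi}\int_0^1\!\!\int_{\mathbb R}f_u(p)^m\,dp\,du .$$
*The same is true with $a^*Wa$ in place of $M$.*

*Proof.* The kernels of $a$, $a^*$ and $W$ are sub-Markov, because $\int_0^\infty W(u,v)\,dv=1$. So $M_0:=a^*W\tilde a$ has norm at most $1+\bar r$ on $L^\infty(0,t)$. In the rank one term of (1.5), the first function is bounded by $1$ and the second has integral at most $1$. Expanding the power gives
$$|\mathrm{tr}\,M^m-\mathrm{tr}\,M_0^m|\le(2+\bar r)^m .$$

Since $\tilde a=(1-\frac r2)a+\frac r2$, the operator $M_0^m$ is a linear combination of products of $m$ factors, each equal to $a^*Wa$ or $a^*W$. The coefficients sum to one, and their absolute values sum to at most $(1+\bar r)^m$.

Consider one such product, rotated cyclically so that it ends with $W$. Its trace is
$$\int_0^t\mathbf E_u\big[W(X,u);\ \text{the chain stays in }(0,t)\big]\,du. \tag{6.1}$$
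Here $X$ is the endpoint of the Markov chain, started at $u$, whose steps are the remaining factors. A factor $a$ is an exponential step of rate $r$ to the right, and a factor $a^*$ is such a step to the left.

Write
$$W(v,u)=e^{-(\sqrt u-\sqrt v)^2}\,e^{-2\sqrt{uv}}I_0(2\sqrt{uv}),$$
and recall that $e^{-y}I_0(y)\sim(2\pi y)^{-1/2}$ as $y\to\infty$. This has two consequences. First, $\sup_vW(v,u)\le C(1+u)^{-1/2}$, so (6.1) is at most $C\sqrt t$. Second, for $\theta\in(0,1)$ and locally uniformly in $y,y'$,
$$\sqrt t\,W(\theta t+y\sqrt t,\theta t+y'\sqrt t)\to(4\pi\theta)^{-1/2}e^{-(y-y')^2/4\theta}.$$

Take $u=\theta t$ and rescale space by $\sqrt t$. The steps converge in law to independent variables. Their characteristic functions are $e^{-\theta p^2}$ for $W$, and $(1\mp ip/c)^{-1}$ for $a$ and $a^*$. The probability of leaving $(0,t)$ tends to zero.

By Fourier inversion and dominated convergence in $\theta$, the quantity (6.1) is $(\tau_m+o(1))\sqrt t$ for the product $(a^*Wa)^m$. If $c=\infty$, the same holds for every other product. If $c<\infty$, then $r\to0$ and the coefficients of the other products tend to zero. ∎

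**Lemma 6.2.** *For each $c\in(0,\infty]$, the function $\psi_c$ is real analytic on $(-1,\infty)$.*

*Proof.* Away from $\omega=-\frac12$ this follows from (1.1), (3.2) and the implicit function theorem. So let $z=1+2\omega$ be near $0$.

If $c=\infty$, use (3.2) and the classical fact that $\mathrm{Li}_{3/2}(e^{-y})+2\sqrt{\pi y}$ is analytic at $y=0$. With $y=-\log(1-z^2)$, it shows that $\psi_\infty$ is an analytic function plus $\mathrm{sgn}(z)\sqrt y$. The last term is analytic in $z$.

If $c<\infty$, then $1+\Omega f_u(p)=H(p^2)/(p^2+c^2)$, where
$$H(s):=s+c^2(1-e^{-us})+c^2z^2e^{-us}.$$
At $z=0$, $H$ has a simple zero at $s=0$, and $H(s)/s\ge1$ for $s\ge0$. For small complex $z$ this zero moves to $s=-\hat\kappa(z)^2$. Here $\hat\kappa$ is odd and analytic, with $\hat\kappa'(0)=c/\sqrt{1+c^2u}$. For real $z<0$, equation (1.2) gives $\kappa_u=|\hat\kappa(z)|$.

The ratio $H(p^2)/(p^2+\hat\kappa^2)$ is analytic in $z$, stays away from zero, and equals $1+O(p^{-2})$ for large $p$. All of this is uniform in $u\in[0,1]$. For small real $z$ we also have
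$$\frac1{2\pi}\int_{\mathbb R}\log\frac{p^2+\hat\kappa^2}{p^2+c^2}\,dp=|\hat\kappa|-c .$$
So $\psi_c$ is an analytic function plus
$$\int_0^1\Big(\frac{|\hat\kappa|}2-|\hat\kappa|\mathbf 1_{z<0}\Big)du=\frac12\int_0^1\hat\kappa\,du,$$
which is analytic. ∎

*Proof of Theorem 1.4.* For real $\omega$ near $0$, Lemma 6.1 lets us pass to the limit term by term in
$$t^{-1/2}\log\det(1+\Omega M)=\sum_{m\ge1}\frac{(-1)^{m-1}\Omega^m}m\,t^{-1/2}\,\mathrm{tr}\,M^m .$$
The limit is $2\psi_c(\omega)$.

Now $\mathbb E[(1+\omega)^{N_t}]=\mathbb E[z^{N'_t}]$, and $N_t'$ differs from $2\lfloor N_t'/2\rfloor$ by at most one. Theorem 1.3 with $w=z^2$ therefore proves Theorem 1.4 for $\omega$ near $0$. Lemmas 4.2 and 6.2 extend it to all $\omega>-1$. ∎

## 7 Proof of Proposition 1.5

We work on the interval $\{-L+1,\dots,L\}$ with $L\ge\sqrt t$, and take $r_0=r_1=r$ with all other rates zero. Constants depend only on $c$.

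System $1$ is the SSEP on this interval. System $0$ is the same process with the bond $\{0,1\}$ removed, and $\mathcal B$ denotes its set of bonds. Let $\Phi^i_s:=\log g_s$ for system $i$, with $g_s$ as in (4.1). It suffices to prove
$$|\Phi^1_t(\mathbf 1)-\Phi_t^0(\mathbf 1)|\le Ct^{15/32}, \tag{7.1}$$
because the proposition then follows on letting $L\to\infty$.

### 7.1 A characteristic

Write $m_x=\partial_x\Phi$ and $\gamma_{xy}=\partial_x\partial_y\Phi$. Since $g_s$ has degree at most one in each variable, the forward equation reads
$$\partial_s\Phi=\sum_{\text{bonds }\{x,y\}}\Big[(\zeta_y-\zeta_x)(m_x-m_y)-(\zeta_x-\zeta_y)^2(m_xm_y+\gamma_{xy})\Big]-\sum_xr_x\zeta_xm_x .$$
Call $\zeta$ *symmetric* if $\zeta_x=\zeta_{1-x}$ for all $x$. At such a point the bond $\{0,1\}$ contributes nothing. Put $\Psi:=\Phi^1-\Phi^0$ and $\bar m:=(m^1+m^0)/2$. Subtracting the two equations at a symmetric point gives
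$$\partial_s\Psi=\sum_xv_x\,\partial_x\Psi-\sum_{\{x,y\}\in\mathcal B}(\zeta_x-\zeta_y)^2(\gamma^1_{xy}-\gamma^0_{xy}), \tag{7.2}$$
where
$$v_x(s,\zeta):=\sum_{y:\{x,y\}\in\mathcal B}\Big[(\zeta_y-\zeta_x)-\bar m_y(\zeta_y-\zeta_x)^2\Big]-r_x\zeta_x .$$
Lemma 4.1 and the assumption $\rho\le\frac1{13}$ give $0\le\bar m_y\le\frac1{12}$.

Let $\zeta(\sigma)$ solve $\dot\zeta=v(t-\sigma,\zeta)$ with $\zeta(0)=\mathbf 1$. The solution is symmetric because both systems are invariant under reflection. While $\zeta$ takes values in $(0,1]$, each bracket in $v_x$ is a positive multiple of $\zeta_y-\zeta_x$. By the maximum principle, the solution exists on $[0,t]$ and stays in $[e^{-r\sigma},1]$.

Put $\delta(\sigma):=\sum_{\{x,y\}\in\mathcal B}(\zeta_x-\zeta_y)^2$. Since $\Psi_0=0$, integrating (7.2) along this curve gives
$$|\Psi_t(\mathbf 1)|\le\int_0^t\delta(\sigma)\max_{\{x,y\}\in\mathcal B}\big|\gamma^1_{xy}-\gamma^0_{xy}\big|\big(t-\sigma,\zeta(\sigma)\big)\,d\sigma. \tag{7.3}$$

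**Lemma 7.1.** *There is $\zeta_*>0$, depending only on $c$, such that for all $\sigma\le t$ and all $x$,*
$$\zeta_x(\sigma)\ge\zeta_*,\qquad\delta(\sigma)\le Ct^{-1/4},\qquad\int_0^t\delta(\sigma')\,d\sigma'\le6c\sqrt t .$$

*Proof.* Let $\Delta$ be the graph Laplacian of $\mathcal B$, and put $q_x:=\sum_{y:\{x,y\}\in\mathcal B}(\zeta_y-\zeta_x)^2$. Then $\sum_xq_x=2\delta$, and
$$\dot\zeta_x=\Delta\zeta_x-\mathcal E_x-r_x\zeta_x,\qquad0\le\mathcal E_x\le q_x/12 .$$
The function $\phi:=\zeta-\zeta^2/4$ satisfies $\Delta\phi=(1-\zeta/2)\Delta\zeta-q/4$. Hence
$$\dot\phi_x\ge\Delta\phi_x+q_x/6-r_x\phi_x. \tag{7.4}$$
Sum over $x$ and integrate, using $\phi(t)\le\phi(0)=\frac34$. This gives $\int_0^t\delta\le6rt=6c\sqrt t$.

Next drop $q$ from (7.4). The Feynman–Kac formula and Jensen's inequality give $\zeta_x\ge\phi_x\ge\frac34e^{-r\bar\ell}$. Here $\bar\ell$ bounds the mean time that a reflected walk on $\{1,\dots,L\}$ spends at site $1$ up to time $t$. Since $L\ge\sqrt t$, we may take $\bar\ell=C\sqrt t$. This is the first claim.

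For the bound on $\delta(\sigma)$, let $d_x:=\zeta_{x+1}-\zeta_x$ if $\{x,x+1\}\in\mathcal B$, and $d_x:=0$ otherwise. Summation by parts and $0<\zeta\le1$ give
$$\sum_xd_x^4=-\sum_x\zeta_x(d_x^3-d_{x-1}^3)\le\frac32\sum_x|\Delta\zeta_x|\,q_x .$$
Since $\|q\|_2^2\le4\sum_xd_x^4$, we get $\|q\|_2\le6\|\Delta\zeta\|_2$. Consequently
$$\dot\delta=-2\langle\Delta\zeta,\dot\zeta\rangle\le-\|\Delta\zeta\|_2^2+2\sqrt2\,r\|\Delta\zeta\|_2\le2r^2 .$$
As $\delta(0)=0$, this gives $\delta(\sigma)^2\le4r^2\int_0^t\delta\le24c^3t^{-1/2}$. ∎

### 7.2 Local equilibrium under the tilt

**Lemma 7.2.** *Let $T:=t^{1/8}$. Let $\zeta$ be symmetric, with values in $[\zeta_*,1]$ and with $\sum_{\{x,y\}\in\mathcal B}(\zeta_x-\zeta_y)^2\le Ct^{-1/4}$. For $t$ large, $s\in[T,t]$, $i\in\{0,1\}$ and $\{x,y\}\in\mathcal B$,*
$$|\gamma^i_{xy}(s,\zeta)|\le Ct^{-1/32}.$$

*Proof.* Let $\mu$ be the law of $\eta_s$ in system $i$ after weighting by the integrand of (4.1) and normalizing. Then
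$$\gamma^i_{xy}=\mathrm{Cov}_\mu(\eta(x),\eta(y))/(\zeta_x\zeta_y),$$
and this is nonpositive by Lemma 4.1. We first show that $\mu$ is almost invariant under the transposition $\tau_b$ across any bond $b\in\mathcal B$:
$$\|\mu-\mu\circ\tau_b\|_{\rm TV}\le\varepsilon:=Ct^{-1/16}. \tag{7.5}$$
Condition on the path up to time $s-T$, and call that time $0$. It is enough to prove (7.5) for the conditional law, uniformly in the conditioning.

*The remaining tilt is small.* Let $\Delta_i$ be the Laplacian of system $i$, and put
$$H(\sigma):=e^{(T-\sigma)\Delta_i}\log\zeta,\qquad X_\sigma:=\sum_xH_x(\sigma)\eta_\sigma(x).$$
Then $X$ is a martingale under the untilted dynamics. The conditional tilt is proportional to
$$Y:=\exp\Big(X_T-X_0-\int_0^TV(\eta_\sigma)\,d\sigma\Big).$$
The Dirichlet energy of $H(\sigma)$ is at most that of $\log\zeta$, which is at most $Ct^{-1/4}$. By symmetry, the bond $\{0,1\}$ adds nothing to the latter. So $X$ has jumps bounded by $1$, and its predictable quadratic variation is at most $CTt^{-1/4}$.

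It follows that $\mathbb EY^2\le\exp(CTt^{-1/4})$. Jensen's inequality gives $\mathbb EY\ge e^{-2rT}$. Hence $\mathrm{Var}(Y/\mathbb EY)\le Ct^{-1/8}$, and the tilt changes the conditional law by at most $Ct^{-1/16}$ in total variation.

*The untilted law is almost invariant.* Realize the stirring with clocks of rate two and a fair coin at each ring. Follow backwards from time $T$ the two labels that end on $b$. At the first ring of a bond joining them, reverse the coin. This preserves the law of the stirring and replaces $\eta_T$ by $\tau_b\eta_T$.

Declare the distance between the two labels to be $0$ at that ring. The distance then decreases at rate two and increases at rate at most two. By comparison with a simple random walk, such a ring fails to occur with probability at most $CT^{-1/2}=Ct^{-1/16}$. This proves (7.5).

Finally, put $J:=\lceil t^{1/32}\rceil$. Choose a window of $J+1$ consecutive sites that contains $x$ and $y$ and lies in one half of the interval. Any two sites of the window can be moved to $\{x,y\}$ by at most $2J$ adjacent transpositions. By (7.5), their covariance is within $CJ\varepsilon$ of $\mathrm{Cov}_\mu(\eta(x),\eta(y))$. The number of particles in the window has nonnegative variance, so
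$$0\le(J+1)+J(J+1)\big(\mathrm{Cov}_\mu(\eta(x),\eta(y))+CJ\varepsilon\big).$$
Thus $0\le-\mathrm{Cov}_\mu(\eta(x),\eta(y))\le1/J+CJ\varepsilon\le Ct^{-1/32}$. ∎

### 7.3 Conclusion

For $\sigma\le t-T$, Lemmas 7.1 and 7.2 bound the integrand of (7.3) by $Ct^{-1/32}\delta(\sigma)$. This range contributes at most $Ct^{15/32}$. For $\sigma>t-T$, use $|\gamma^i_{xy}|\le\zeta_*^{-2}$ and $\delta\le Ct^{-1/4}$, which gives a contribution of at most $Ct^{-1/8}$. This proves (7.1), and with it Proposition 1.5. ∎
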